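\documentclass[10pt,journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\rsum}{r_{\text{sum}}}

\begin{document}
\title{Real Interference Alignment by Counting: An Elementary Proof for Single Antenna Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Motahari, Oveis-Gharan, Maddah-Ali, and Khandani showed that almost
every static $K$-user Gaussian Interference Channel (GIC) has
$\frac{K}{2}$ Degrees-Of-Freedom (DOF). The known proofs rest either
on Diophantine approximation on manifolds or on Hochman's theorem on
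self-similar measures. In this paper, both tools are replaced by a
union bound. The input alphabet is kept fixed as the power grows, and
many symbols are superposed along random directions shared by all
transmitters. The minimum distance of the received alphabet then
affects the power only by a constant factor and never has to be
estimated. The same argument gives $\frac{KM}{M+1}$ DOF for the
cellular uplink and $\frac{KM}{K+M-1}$ DOF for the $K\times M$ $X$
channel. All three results are proved for every channel with
algebraically independent gains, using only textbook information
theory.
\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{nterference} limits the throughput of any network
whose users share a band. Alignment reduces the loss by making the
unwanted signals overlap at each receiver. It was introduced for the
$X$ channel in \cite{MMK}. Cadambe and Jafar \cite{CJ,CJX} used
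monomials in the channel gains to align any number of signals over
time-varying channels. For the $K$-user Gaussian Interference Channel
(GIC), their scheme meets the upper bound of $\frac K2$
Degrees-Of-Freedom (DOF) found in \cite{HN}.

In a static single antenna channel, alignment has to take place on the
real line. Etkin and Ordentlich \cite{EO} attained $\frac K2$ for a
special class of gains, and showed that nonzero rational gains fall
short when $K\geq3$. Motahari, Oveis-Gharan, Maddah-Ali, and Khandani
\cite{MOMK} then attained $\frac K2$ for almost all gains, and settled
the uplink and the $X$ channel as well. Their constellations are
integer combinations of monomials in the gains, with integers that
grow with the power. To bound the minimum distance, they invoke the
Khintchine-Groshev theorem for non-degenerate manifolds
\cite{BKM,Ber}.

Wu, Shamai, and Verd\'u \cite{WSV} recast the problem in terms of
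information dimension and self-similar inputs. Their proof for almost
all gains still uses Diophantine approximation. The works closest to
ours are those of Stotz and B\"olcskei \cite{SB} and G\"ul et al.\
\cite{GSJBS}. They fix a finite alphabet, send $\sum_l \lambda^l u_l$
with independent symbols $u_l$, and obtain $\frac K2$ under explicit
algebraic conditions. The dimension of the resulting signals is
supplied by a deep theorem of Hochman \cite{Hoc}.

In this paper, the powers $\lambda^l$ are replaced by independent
random numbers. After this change, a union bound takes the place of
Hochman's theorem, and information dimension is no longer needed.

The separate ingredients are known. The polynomial alphabets come from
\cite{CJ,MOMK}, and the plan of fixing the alphabet and layering it
comes from \cite{EO,WSV,SB}. A fixed number of random multipliers is
used in \cite{Wang}, together with a Khintchine-Groshev type theorem.
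Alignment of difference sets appears over finite fields in \cite{Sun}.
Our union bound is the usual estimate for a random linear form,
familiar from hashing \cite{CW} and from projection theorems
\cite{Kau}. Our contribution is the observation that this estimate is
enough to prove the theorems of \cite{MOMK}.

Section \ref{sec:main} states the results, and Section \ref{sec:ideas}
illustrates the idea. Section \ref{sec:lemmas} proves two counting
lemmas. Section \ref{sec:coding} turns a scheme for a noiseless
network into one for the Gaussian network. Sections \ref{sec:gic},
\ref{sec:uplink}, and \ref{sec:x} treat the three channels, and
Section \ref{sec:concl} concludes. The known upper bounds are proved
in the Appendix.

\textbf{Notation}: For a list $\bg=(g_1,\ldots,g_d)$ of reals,
$\mathbb{Z}[\bg]$ is the set of values at $\bg$ of polynomials with
integer coefficients, and $\mathbb{Q}(\bg)$ is its field of fractions.
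The list is \emph{algebraically independent} if no nonzero such
polynomial vanishes at it. For sets of reals,
$\mathcal A\pm\mathcal B=\{a\pm b: a\in\mathcal A,\ b\in\mathcal B\}$
and $g\mathcal A=\{ga:a\in\mathcal A\}$, while $\mathcal A^L$ is the
Cartesian power. Logarithms are binary.

\section{Main Contributions and Discussions}\label{sec:main}

\subsection{Main Results}
Every network considered here has the form
\begin{equation}\label{eq:model}
y_j=\sum_i h_{ji}x_i+z_j,\qquad j=1,\ldots,J.
\end{equation}
The gains $h_{ji}$ are real, constant, and known to all nodes. The
noises are standard Gaussian, independent across receivers and time.
Every codeword has average power at most $P$. For each pair $(j,i)$ in
a nonempty set $\cE$, Transmitter $i$ has an independent message of
rate $R_{ji}$ for Receiver $j$. With $C_{\text{sum}}(P)$ denoting the
sum capacity, the total DOF is
$$\rsum=\lim_{P\to\infty}\frac{C_{\text{sum}}(P)}{0.5\log P}.$$
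Our lower bounds hold for the lower limit and our upper bounds for the
upper limit, so the existence of the limit is part of each theorem.

\begin{theorem}\label{thm:gic}
Let $K\geq2$. The $K$-user GIC has $\rsum=\frac K2$ whenever its gains
are algebraically independent, and hence for almost all gains.
\end{theorem}

\begin{theorem}\label{thm:uplink}
Let $K\geq2$ and $M\geq1$. The uplink with $K$ cells of $M$ users has
$\rsum=\frac{KM}{M+1}$ whenever its gains are algebraically
independent, and hence for almost all gains.
\end{theorem}

\begin{theorem}\label{thm:x}
Let $K,M\geq1$. The $K\times M$ $X$ channel has
$\rsum=\frac{KM}{K+M-1}$ whenever its gains are algebraically
independent, and hence for almost all gains.
\end{theorem}

The restriction $K\geq2$ is implicit in \cite{MOMK}, since a single
link or cell has one DOF.

\subsection{Almost All versus Explicit Cases}
There are countably many nonzero integer polynomials, and each
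vanishes on a set of Lebesgue measure zero. Almost all lists of gains
are therefore algebraically independent, which accounts for the last
clause of each theorem. For the GIC, the explicit condition is already
covered by \cite{SB}. The weaker condition of \cite{GSJBS} is
recovered in Remark \ref{rem:general}.

We will use the following consequence of algebraic independence. Let
$\bg$ list some of the gains, let $h_1,\ldots,h_m$ be distinct gains
outside $\bg$, and let $a_0,\ldots,a_m\in\mathbb{Z}[\bg]$. Then
\begin{equation}\label{eq:sep}
a_0+\sum_{k=1}^m a_kh_k=0\ \Longrightarrow\ a_0=\cdots=a_m=0.
\end{equation}
Indeed, the relation must hold as an identity of polynomials, so its
coefficients in $h_1,\ldots,h_m$ vanish.

\section{Main Idea and a Basic Example}\label{sec:ideas}
This section is motivation and is not used in the proofs.

\begin{example}[Multiple Access Channel]
Let $y=x_1+ax_2+z$ with $a$ irrational, and give both users the
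alphabet $\{0,\ldots,Q-1\}$. Without noise, the receiver can read both
symbols from $u_1+au_2$. With noise, it is limited by the smallest gap
$\rho$ between these points. If $Q$ grows with $P$, one needs to know
how fast $\rho$ shrinks, which is a Diophantine question about $a$.

Suppose instead that $Q$ is fixed and User $i$ sends
$\sum_{l=1}^L\theta_lu_i^{(l)}$. The usual choice of weights is a
geometric progression whose ratio is large enough to keep the layers
apart. That ratio is of order $Q/\rho$, so the factor $1/\rho$ is paid
in every layer and again enters the DOF.

Now let the weights be independent and uniform on $[0,B]$. A
difference of two received points has the form $\bth\cdot\mathbf v$,
with at most $(2Q-1)^{2L}$ possibilities for $\mathbf v$. Each nonzero
$\mathbf v$ gives $|\bth\cdot\mathbf v|<1$ with probability at most
$2/(\rho B)$. Thus $B=3(2Q-1)^{2L}/\rho$ suffices for some choice of
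weights to give unit minimum distance. Here $1/\rho$ is paid only
once. Letting $L\to\infty$, each user obtains
$\frac{\log Q}{2\log(2Q-1)}$ DOF, whatever the value of $\rho$. For
large $Q$ this is close to $\frac12$.
\end{example}

In a network, all transmitters use the same weights. Whatever
alignment holds for one symbol then holds in every layer.

\section{Counting Lemmas: Directions and Alphabets}\label{sec:lemmas}
The first lemma is our substitute for the Khintchine-Groshev theorem.

\begin{lemma}\label{lem:dir}
Let $\rho>0$, and let $\cS\subset\mathbb{R}^L$ be a nonempty finite
set of vectors, each having a coordinate of absolute value at least
$\rho$. Then some $\bth\in[0,3|\cS|/\rho]^L$ satisfies
$|\bth\cdot\mathbf v|\geq1$ for all $\mathbf v\in\cS$.
\end{lemma}
\begin{IEEEproof}
Draw $\bth$ uniformly from the cube. Fix $\mathbf v\in\cS$ and $l$
with $|v_l|\geq\rho$. Given the other coordinates of $\bth$, the event
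$|\bth\cdot\mathbf v|<1$ confines $\theta_l$ to an interval of length
at most $2/\rho$. Its probability is thus at most $2/(3|\cS|)$. The
union of these $|\cS|$ events has probability less than one.
\end{IEEEproof}

The second lemma is the monomial construction of \cite{CJ,MOMK}. Only
the sizes of the sets are needed.

\begin{lemma}\label{lem:alph}
Let $\bg=(g_1,\ldots,g_d)$, $d\geq0$, be algebraically independent,
and let $\epsilon>0$. There are finite sets
$\cU,\cW\subset\mathbb{Z}[\bg]$, with sizes depending only on $d$ and
$\epsilon$, such that $|\cU|\geq2$, $|\cW|\leq|\cU|^{1+\epsilon}$, and
\begin{equation}\label{eq:align}
\cU-\cU\subseteq\cW,\qquad \sum_{k\in F}g_k(\cU-\cU)\subseteq\cW
\end{equation}
for every $F\subseteq\{1,\ldots,d\}$.
\end{lemma}
\begin{IEEEproof}
Let $n\geq2$. Let $\cU$ consist of the values at $\bg$ of the
polynomials with degree less than $n$ in each variable and
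coefficients in $\{0,\ldots,n-1\}$. Let $\cW$ consist of the values of
those with degree at most $n$ in each variable and integer
coefficients of absolute value less than $(d+1)n$. Multiplication by
$g_k$ raises one exponent by one, so \eqref{eq:align} holds. Distinct
polynomials have distinct values, and therefore
$$\frac{\log|\cW|}{\log|\cU|}
=\frac{(n+1)^d\log\bigl(2(d+1)n-1\bigr)}{n^d\log n}.$$
This ratio tends to $1$ as $n\to\infty$. Take the first $n$ for which
it is at most $1+\epsilon$.
\end{IEEEproof}

\section{Coding Scheme and Performance Analysis}\label{sec:coding}
In this section the gains in \eqref{eq:model} are arbitrary.

\textbf{A single noiseless layer}: Give each message $(k,i)\in\cE$ a
finite alphabet $\cU_{ki}\subset\mathbb{R}$ with at least two points.
For a choice of symbols $u=(u_{ki})\in\prod_{\cE}\cU_{ki}$, put
$$s_j(u)=\sum_{(k,i)\in\cE}h_{ji}u_{ki}.$$
This is the noiseless output at Receiver $j$ when every transmitter
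sends the sum of its symbols. Let $\cV_j$ be the set of values of
$s_j$. We assume that, for some $N$ and every $j$,
\begin{description}
\item[C1] $s_j(u)$ determines $u_{ji}$ for all $i$ with $(j,i)\in\cE$;
\item[C2] $|\cV_j-\cV_j|\leq N$.
\end{description}
By C1, some $\cV_j$ has at least two points, so $N>1$. Let $\rho$ be
the smallest absolute value of a nonzero member of the finite set
$\bigcup_j(\cV_j-\cV_j)$. None of these objects depends on $P$.

\textbf{Transmit directions}: Let $L\geq1$. Apply Lemma \ref{lem:dir}
to the nonzero vectors in $\bigcup_j(\cV_j-\cV_j)^L$, of which there
are at most $JN^L$. We obtain $\bth\in[0,3JN^L/\rho]^L$ such that, for
every $j$,
\begin{equation}\label{eq:dmin}
|\bth\cdot\mathbf s-\bth\cdot\mathbf s'|\geq1
\quad\text{for all distinct }\mathbf s,\mathbf s'\in\cV_j^L.
\end{equation}
This vector is fixed and known to all nodes.

\textbf{Encoding scheme}: In one channel use, message $(k,i)$ supplies
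a vector $\mathbf u_{ki}=(u^{(1)}_{ki},\ldots,u^{(L)}_{ki})\in\cU_{ki}^L$,
and Transmitter $i$ sends
$$x_i=\sum_{l=1}^L\theta_l\sum_{k:(k,i)\in\cE}u^{(l)}_{ki}.$$
The alphabets are fixed and finite, so
\begin{equation}\label{eq:power}
|x_i|\leq\gamma LN^L
\end{equation}
for a constant $\gamma$ that does not depend on $L$. By linearity,
$$y_j=\bth\cdot\mathbf s_j+z_j,\qquad
\mathbf s_j=\bigl(s_j(u^{(l)})\bigr)_{l=1}^L\in\cV_j^L.$$

\textbf{Decoding scheme}: Let the vectors $\mathbf u_{ki}$ be
independent and uniform. Knowledge of $y_j$ and $\lfloor z_j\rfloor$
places $\bth\cdot\mathbf s_j$ in a half-open interval of length one.
By \eqref{eq:dmin}, this determines $\mathbf s_j$. By C1, it then
determines each desired $\mathbf u_{ji}$. Hence
$H(\mathbf u_{ji}\mid y_j)\leq\kappa$, where
$\kappa=H(\lfloor z_j\rfloor)$ is a finite absolute constant, and
\begin{equation}\label{eq:rate}
I(\mathbf u_{ji};y_j)\geq L\log|\cU_{ji}|-\kappa.
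\end{equation}

Draw an independent codebook for each message $(j,i)$, with i.i.d.\
uniform letters from $\cU_{ji}^L$, and decode each message separately.
Averaged over the other codebooks, the channel from $\mathbf u_{ji}$
to $y_j$ is memoryless. By Shannon's random coding theorem \cite{CT},
the average error probability tends to zero with the block length at
any rate below $I(\mathbf u_{ji};y_j)$. Adding the error probabilities
of the finitely many messages shows that some choice of codebooks
achieves all these rates together.

\textbf{Performance analysis}: For large $P$, take the largest $L$
with $\gamma LN^L\leq\sqrt P$. By \eqref{eq:power}, every codeword
meets the power constraint. Moreover, $L/(0.5\log P)\to1/\log N$ as
$P\to\infty$. Together with \eqref{eq:rate}, this proves the
following.

\begin{theorem}\label{thm:basic}
If the alphabets $\cU_{ji}$ satisfy C1 and C2, then
$$\rsum\geq\frac{\sum_{(j,i)\in\cE}\log|\cU_{ji}|}{\log N}.$$
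\end{theorem}

To apply the theorem, we write down a difference $s_j(u)-s_j(u')$. For
C2 we count its possible values. For C1 we check that it vanishes only
if the desired symbols agree.

\section{$K$-user Gaussian Interference Channel}\label{sec:gic}

\subsection{System Model}
There are $K$ transmitters and $K$ receivers, and $\cE$ consists of
the pairs $(j,j)$. Algebraically independent gains are nonzero, so
Lemma \ref{lem:upper} in the Appendix gives
$R_{pp}+R_{qq}\leq0.5\log P+O(1)$ for all $p\neq q$. Averaging over
these pairs yields $\rsum\leq\frac K2$.

\subsection{The Total DOF of $\frac K2$ is Achievable}
Let $\bg$ list the cross gains $h_{ji}$, $j\neq i$. Take $\cU$ and
$\cW$ from Lemma \ref{lem:alph}, and give every user the alphabet
$\cU$. A difference of noiseless outputs at Receiver $j$ is
$$h_{jj}\Delta_j+\sum_{i\neq j}h_{ji}\Delta_i,
\qquad \Delta_i\in\cU-\cU.$$
By \eqref{eq:align}, both $\Delta_j$ and the sum over $i\neq j$ lie in
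$\cW$. Thus C2 holds with $N=|\cW|^2$. If the difference is zero, then
$\Delta_j=0$ by \eqref{eq:sep}, which is C1. Theorem \ref{thm:basic}
gives
$$\rsum\geq\frac{K\log|\cU|}{2\log|\cW|}\geq\frac{K}{2(1+\epsilon)}.$$
Letting $\epsilon\to0$ proves Theorem \ref{thm:gic}.

\begin{remark}\label{rem:general}
The lower bound $\frac K2$ holds for arbitrary cross gains $\bg$,
provided that no $h_{jj}$ lies in the countable field
$\mathbb{Q}(\bg)$. This is the sufficient condition of \cite{GSJBS}.
It gives C1 directly, and the growth argument of that paper replaces
Lemma \ref{lem:alph}. Namely, let $\cU_0=\{0,1\}$ and
$$\cU_{n+1}=(\cU_n-\cU_n)+\sum_{k=1}^d g_k(\cU_n-\cU_n).$$
Members of $\cU_n$ are values of integer polynomials of degree at most
$n$ with coefficients bounded by $(2d+2)^n$. Hence
$\log|\cU_n|=O(n^{d+1})$, and this quantity cannot grow by a factor
$1+\epsilon$ at every step. For some $n$, the pair
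$(\cU,\cW)=(\cU_n,\cU_{n+1})$ therefore satisfies
$|\cW|\leq|\cU|^{1+\epsilon}$, as well as \eqref{eq:align}.
\end{remark}

\section{Cellular Systems: Uplink}\label{sec:uplink}

\subsection{System Model}
There are $K$ base stations. User $m\in\{1,\ldots,M\}$ of Cell $k$ has
one message, intended for Base Station $k$, and reaches Base Station
$j$ with gain $h_{j(km)}$. Apply Lemma \ref{lem:upper} to each of the
$K(K-1)M$ pairs formed by a base station and a user outside its cell.
A given message is counted $(K-1)M$ times through its base station and
$K-1$ times through its user. Adding the bounds yields
$\rsum\leq\frac{KM}{M+1}$.

\subsection{The Total DOF of $\frac{KM}{M+1}$ is Achievable}
Let $\bg$ list the gains $h_{j(km)}$ with $j\neq k$. Take $\cU$ and
$\cW$ from Lemma \ref{lem:alph}, and give every user the alphabet
$\cU$. A difference of noiseless outputs at Base Station $j$ is
$$\sum_{m=1}^M h_{j(jm)}\Delta_{jm}
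+\sum_{k\neq j}\sum_{m=1}^M h_{j(km)}\Delta_{km},$$
with $\Delta_{km}\in\cU-\cU$. The $M$ numbers $\Delta_{jm}$ and the
double sum all lie in $\cW$, so C2 holds with $N=|\cW|^{M+1}$. If the
difference is zero, then $\Delta_{j1}=\cdots=\Delta_{jM}=0$ by
\eqref{eq:sep}, which is C1. Theorem \ref{thm:basic} gives
$$\rsum\geq\frac{KM}{(M+1)(1+\epsilon)},$$
and Theorem \ref{thm:uplink} follows.

\section{$K\times M$ $X$ Channel}\label{sec:x}

\subsection{System Model}
There are $K$ transmitters and $M$ receivers, and $\cE$ contains all
$KM$ pairs. Apply Lemma \ref{lem:upper} to every pair. Each message is
counted $K+M-1$ times, so $\rsum\leq\frac{KM}{K+M-1}$.

\subsection{The Total DOF of $\frac{KM}{K+M-1}$ is Achievable}
For each Receiver $k$, let $\bg_k$ list the $K(M-1)$ gains $h_{ji}$
with $j\neq k$. Lemma \ref{lem:alph} gives sets
$\cU_k,\cW_k\subset\mathbb{Z}[\bg_k]$ whose sizes do not depend on
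$k$. The field $\mathbb{Q}(\mathbf h)$ generated by all the gains is
countable, so we can choose reals $\beta_1,\ldots,\beta_M$ that are
linearly independent over it. Give every message intended for Receiver
$k$ the alphabet $\beta_k\cU_k$. A difference of noiseless outputs at
Receiver $j$ is
$$\sum_{k=1}^M\beta_k\sum_{i=1}^K h_{ji}\Delta_{ki},
\qquad\Delta_{ki}\in\cU_k-\cU_k.$$

For each of the $M-1$ indices $k\neq j$, the gains
$h_{j1},\ldots,h_{jK}$ belong to $\bg_k$, so the inner sum lies in
$\cW_k$. For $k=j$, each of the $K$ numbers $\Delta_{ji}$ lies in
$\cW_j$. Thus C2 holds with $N=|\cW_1|^{K+M-1}$.

If the difference is zero, every inner sum is zero by the choice of
the $\beta_k$. In particular, $\sum_i h_{ji}\Delta_{ji}=0$. The gains
in this sum lie outside $\bg_j$, so
$\Delta_{j1}=\cdots=\Delta_{jK}=0$ by \eqref{eq:sep}, which is C1.
Theorem \ref{thm:basic} gives
$$\rsum\geq\frac{KM}{(K+M-1)(1+\epsilon)},$$
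and Theorem \ref{thm:x} follows.

\section{Conclusion}\label{sec:concl}
We have given elementary proofs of the three DOF theorems of
\cite{MOMK}. Random directions shared by the transmitters carry any
finite noiseless scheme over to the Gaussian network, with a DOF that
is found by counting. The gains are only required to avoid exact
polynomial relations. How closely they approach such relations enters
the power through the constant $\rho$ and has no effect on the DOF.

\appendix[The Upper Bound]
The following bound is known \cite{HN,CJ,CJX}. We include a standard
side information argument to keep the paper self-contained.

\begin{lemma}\label{lem:upper}
Suppose $h_{pq}\neq0$ in \eqref{eq:model}. Then all achievable rates
satisfy
$$R:=\sum_{(j,i)\in\cE:\ j=p\text{ or }i=q}R_{ji}\leq0.5\log P+O(1)$$
for $P\geq1$, with a constant depending only on the gains.
\end{lemma}
\begin{IEEEproof}
Consider codes of length $\tau$ with vanishing error probability, and
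regard all signals as vectors of length $\tau$. Let $\mathbf a$
collect the messages for Receiver $p$, let $\mathbf b$ collect the
other messages of Transmitter $q$, and let $\mathbf c$ collect the
rest. Let $\mathbf e$ collect the vectors
$e_j=z_j-(h_{jq}/h_{pq})z_p$, $j\neq p$.

An observer of $(y_p,\mathbf c,\mathbf e)$ can decode $\mathbf a$.
It then knows $x_i$ for all $i\neq q$ and can form every other output,
$$y_j=\sum_{i\neq q}h_{ji}x_i
+\frac{h_{jq}}{h_{pq}}\Bigl(y_p-\sum_{i\neq q}h_{pi}x_i\Bigr)+e_j,$$
from which it decodes $\mathbf b$. It fails only if one of the
original decoders fails. Since $(\mathbf c,\mathbf e)$ is independent
of $(\mathbf a,\mathbf b)$, Fano's inequality gives
\begin{align*}
\tau R-o(\tau)&\leq I(\mathbf a,\mathbf b;y_p\mid\mathbf c,\mathbf e)\\
&\leq \mathsf h(y_p)-\mathsf h(z_p\mid\mathbf e)\\
&\leq\frac\tau2\log\frac{1+P\bigl(\sum_i|h_{pi}|\bigr)^2}{\sigma^2}.
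\end{align*}
Here $\mathsf h$ is differential entropy, and the last step is the
Gaussian maximum entropy bound. The numerator bounds the average power
of $y_p$, and $\sigma^2=h_{pq}^2/\sum_jh_{jq}^2>0$ is the variance of
a coordinate of $z_p$ given $\mathbf e$. Divide by $\tau$ and let
$\tau\to\infty$.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{MMK}
M.~A. Maddah-Ali, A.~S. Motahari, and A.~K. Khandani, ``Communication
over MIMO X channels: Interference alignment, decomposition, and
performance analysis,'' \emph{IEEE Trans. Inf. Theory}, vol.~54,
no.~8, 2008.

\bibitem{CJ}
V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of
freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf.
Theory}, vol.~54, no.~8, 2008.

\bibitem{CJX}
V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and the
degrees of freedom of wireless X networks,'' \emph{IEEE Trans. Inf.
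Theory}, vol.~55, no.~9, 2009. arXiv:0711.2824.

\bibitem{HN}
A.~H{\o}st-Madsen and A.~Nosratinia, ``The multiplexing gain of
wireless networks,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory},
2005.

\bibitem{EO}
R.~Etkin and E.~Ordentlich, ``On the degrees-of-freedom of the
$K$-user Gaussian interference channel,'' arXiv:0901.1695, 2009.

\bibitem{MOMK}
A.~S. Motahari, S.~Oveis-Gharan, M.~A. Maddah-Ali, and A.~K. Khandani,
``Real interference alignment: Exploiting the potential of single
antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8,
2014. arXiv:0908.2282.

\bibitem{BKM}
V.~Bernik, D.~Kleinbock, and G.~A. Margulis, ``Khintchine-type
theorems on manifolds: The convergence case for standard and
multiplicative versions,'' \emph{Int. Math. Res. Notices}, no.~9,
2001.

\bibitem{Ber}
V.~Beresnevich, ``A Groshev type theorem for convergence on
manifolds,'' \emph{Acta Math. Hungar.}, vol.~94, 2002.

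\bibitem{WSV}
Y.~Wu, S.~Shamai (Shitz), and S.~Verd\'u, ``Information dimension and
the degrees of freedom of the interference channel,'' \emph{IEEE
Trans. Inf. Theory}, vol.~61, no.~1, pp.~256--279, 2015.

\bibitem{SB}
D.~Stotz and H.~B\"olcskei, ``Characterizing degrees of freedom
through additive combinatorics,'' \emph{IEEE Trans. Inf. Theory},
vol.~62, no.~11, 2016. arXiv:1506.01866.

\bibitem{GSJBS}
R.~G\"ul, D.~Stotz, S.~A. Jafar, H.~B\"olcskei, and S.~Shamai (Shitz),
``Canonical conditions for $K/2$ degrees of freedom,'' \emph{IEEE
Trans. Inf. Theory}, vol.~68, no.~3, 2022. arXiv:2006.02310.

\bibitem{Hoc}
M.~Hochman, ``On self-similar sets with overlaps and inverse theorems
for entropy,'' \emph{Ann. of Math.}, vol.~180, no.~2, 2014.

\bibitem{Wang}
Z.~Wang, ``Real interference alignment and degrees of freedom region
of wireless X networks,'' arXiv:1109.2944, 2011.

\bibitem{Sun}
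H.~Sun, ``Capacity of generic symmetric distributed linear
computation: The geometry of relations,'' arXiv:2611.09636, 2026.

\bibitem{CW}
J.~L. Carter and M.~N. Wegman, ``Universal classes of hash
functions,'' \emph{J. Comput. Syst. Sci.}, vol.~18, no.~2, 1979.

\bibitem{Kau}
R.~Kaufman, ``On Hausdorff dimension of projections,''
\emph{Mathematika}, vol.~15, 1968.

\bibitem{CT}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory},
2nd~ed. Wiley, 2006.

\end{thebibliography}
\end{document}
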